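\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Maximal Rank Problem for Fixed Gonality}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}
\title{Maximal rank for quadrics on curves of fixed gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a maximal rank theorem for quadrics in Hurwitz--Brill--Noether theory. For a general line bundle in any component of a Brill--Noether locus on a general $k$-gonal curve, the restriction of quadrics from the associated scroll to the curve is injective or surjective. This determines the number of quadrics containing the curve, and gives a necessary and sufficient numerical condition for projective normality.
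\end{abstract}

\maketitle

\section{Introduction}

The maximal rank theorem \cite{ELarson} gives the Hilbert function of a general curve, embedded by a general linear series. Curves of fixed gonality behave differently, because their special linear series often map them into rational normal scrolls. The equations of the scroll must be accounted for before one can hope for maximal rank.

We work over $\mathbb C$. Let $f\colon C\to\PP^1$ be a general cover of degree $k\ge2$ and genus $g\ge1$. A line bundle $L$ on $C$ has \emph{splitting type} $e=(e_0\ge\dots\ge e_{k-1})$ if $f_*L\cong\bigoplus\cO(e_i)$. Line bundles of type $e$ exist exactly when
\[
g\ \ge\ u(e):=\sum_{i<j}\max\{0,e_i-e_j-1\},
\]
and then they form a locus $W^e(C)$ of pure dimension $g-u(e)$ \cite{HLarson}. Let $E\subset f_*L$ be the sum of the summands of nonnegative degree. The map given by $|L|$ factors through the scroll $\PP E$, and multiplication of sections factors as
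\[
\Sym^mH^0(C,L)\twoheadrightarrow H^0(\PP^1,\Sym^mE)\xrightarrow{\ \mu_m\ }H^0(C,L^m).
\]

\begin{problem}
Let $L$ be general in an irreducible component of $W^r_d(C)$. Is $\mu_m$ either injective or surjective?
\end{problem}

We solve this problem for $m=2$, for all $g$, $k$, $r$, and $d$. Recall that a bundle on $\PP^1$ is \emph{balanced} if the degrees of its summands differ by at most one. At a general point of any component of $W^r_d(C)$, both $E$ and $f_*L/E$ are balanced \cite{CPJ,HLarson}. We need only the first of these conditions.

It is convenient to use the parameters
\[
n=\operatorname{rank}E,\qquad l=k-n,\qquad a=\deg E,\qquad s=h^1(C,L).
\]
We assume throughout that $n\geq 1$. Then $h^0(L)=n+a$, and $L$ has degree $d=g-1+n+a-s$. The source of $\mu_2$ has dimension $N=(n+1)a+\binom{n+1}2$, and we set
\[
\Delta=N-(2d-g+1)=\binom{n-1}{2}+(n-1)a+2s-g .
\]

\begin{theorem}\label{thm:main}
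Suppose $g\ge u(e)$ and the nonnegative part of $e$ is balanced. Let $f\colon C\to\PP^1$ be general, and let $L$ be general in any component of $W^e(C)$. Then $\mu_2$ has maximal rank. If $n\ge2$, its kernel has dimension $\max\{\Delta,0\}$.
\end{theorem}

The scroll lies on $\binom a2$ independent quadrics. For $n\ge2$, the image of $C$ therefore lies on exactly $\binom a2+\max\{\Delta,0\}$ independent quadrics. When $\mu_2$ is surjective, we obtain the whole Hilbert function.

\begin{corollary}\label{cor:normal}
In the situation of Theorem~\ref{thm:main}, suppose $n\ge3$. Then $L$ embeds $C$ as a projectively normal curve if and only if
\[
g\le\binom{n-1}{2}+(n-1)a+2s .
\]
\end{corollary}

For example, take $k=6$ and $e=(1,1,1,1,-2,-3)$, so $u(e)=20$. In genus $21$ we get a projectively normal curve of degree $25$ in $\PP^7$, with Brill--Noether number $-3$. The Green--Lazarsfeld criterion $d\ge 2g+1-2h^1(L)-\operatorname{Cliff}(C)$ of \cite{GL} would require degree $33$. In genus $22$ the same splitting type gives a curve for which $\Sym^2H^0(L)\to H^0(L^2)$ is neither injective nor surjective, while $\mu_2$ is injective.

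When $a=0$ and $k$ is large, Theorem~\ref{thm:main} recovers the maximal rank theorem for quadrics on a general curve \cite{Ballico,JP16}; see also \cite{LOTZ}. For fixed gonality, the dimensions of the Brill--Noether loci were found in \cite{Pflueger,JR}, their stratification by splitting type in \cite{CPJ,HLarson}, and their global geometry in \cite{LLV}. Base point freeness and very ampleness are treated in \cite{CJLLV}, and \cite{Vogt} is a recent survey. We know of no earlier maximal rank theorem covering all components of these loci. We do not treat unbalanced $E$, nor the maps $\mu_m$ for $m\ge3$ when $\Delta<0$.

The proof is a tropical independence argument, carried out on a chain of elliptic curves that are themselves Tate curves. Permissible functions come from \cite{JP16}. The idea of eliminating them one loop at a time, with loops of rapidly decreasing size, comes from \cite{FJP}. Two difficulties remain. Many functions can be permissible at once, and the torsion condition that fixes the gonality rules out generic edge lengths. We show that a function can still be eliminated whenever the remaining permissible functions all lie on one side of a certain point. We then build the line bundle step by step so that this condition holds whenever it is needed.

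Section~\ref{sec:chain} constructs the line bundles and their distinguished sections. Section~\ref{sec:perm} describes the permissible functions, and Section~\ref{sec:induct} contains the inductive step across one elliptic curve. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Corollary~\ref{cor:normal} in Section~\ref{sec:normal}.

\section{Combinatorics of the chain of elliptic curves}\label{sec:chain}

Limit line bundles of a given splitting type are described in \cite{LLV} by words in the affine symmetric group. We use a particular family of such words, presented as motions of particles.

\subsection{Particles and holes}
Consider integers $x_0,\dots,x_{k-1}$, distinct modulo $k$ and depending on a time $t=0,\dots,g$, with $x_i(0)=-i$. Call an integer a \emph{particle} if it is congruent modulo $k$ to some $x_i$ with $i<n$, and a \emph{hole} otherwise. A \emph{step} from time $t-1$ to time $t$ is of one of two kinds.
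\begin{itemize}
\item In a \emph{lingering step}, nothing moves.
\item In a \emph{step at $m$}, where $m+1$ is a hole, the $x_i$ congruent to $m$ increases by one and the $x_j$ congruent to $m+1$ decreases by one.
\end{itemize}
In particular, particles never move down.

We group steps into \emph{moves}. Between moves, the particles are represented modulo $k$ by an interval $[b,b+n-1]$, and the holes by $[b+n,b+k-1]$. Initially $b=1-n$. There are four moves.
\begin{itemize}
\item[(P)] Take steps at $b+n-1,b+n,\dots,b+k-2$. The top particle passes all $l$ holes. Lower its representative by $k$, and replace $b$ by $b-1$.
\item[(H)] Take steps at $b+n-1,b+n-2,\dots,b$. The bottom hole passes all $n$ particles. Raise its representative by $k$, and replace $b$ by $b+1$.
\item[(S)] Take one step that exchanges two adjacent holes.
\item[(L)] Take one lingering step.
\end{itemize}

Let $l_c=\#\{j: e_j\le-1-c\}$, and form a list $Z$ of moves as follows. For $c=1,2,\dots$, take $l_c$ moves (H). Follow them by the $l_{c+1}(l-l_c)$ moves (S) that bring the lowest $l_{c+1}$ of these $l_c$ holes back to the bottom. End the list with $g-u(e)$ moves (L). A \emph{word} is any sequence obtained by inserting $a$ moves (P) anywhere in $Z$.

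Since $E$ is balanced,
\[
u(e)=la+ns+\sum_{c\ge1}l_{c+1}(l-l_c),
\]
so every word has $g$ steps. The particles make the moves (P) in cyclic order, so the $i$th particle makes $e_i$ of them. The hole $x_j$ makes $-1-e_j$ moves (H). At time $g$ we therefore have
\begin{equation}\label{eq:end}
b=1-n-a+s=g-d,\qquad \pi_i:=x_i(g)-e_ik-b\in[0,k-1].
\end{equation}
Let $a'\in[0,n-1]$ be the residue of $a$ modulo $n$. Then $\pi_i=a'-1-i$ for $i<a'$, and $\pi_i=n+a'-1-i$ for $a'\le i<n$. In both cases,
\begin{equation}\label{eq:count}
i+\pi_i+1=h^0(\PP^1,E(-e_i)).
\end{equation}

\subsection{The curve and the line bundle}
Let $\KK$ be a complete, algebraically closed, nontrivially valued field of residue characteristic zero. Choose $\varpi_1,\dots,\varpi_g\in\KK$ with
\[
0<|\varpi_1|\ll|\varpi_2|\ll\dots\ll|\varpi_g|<1 .
\]
This means that $\varpi_{t-1}$ is taken sufficiently small once $\varpi_t$ is fixed. Let $X_t$ be the Tate curve $\KK^*/\varpi_t^{k\ZZ}$. Fix a square root of $\varpi_t$, and write $[x]\in X_t$ for the class of $\varpi_t^x$, for $x\in\frac12\ZZ$.

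Given a word, we mark points $p_t,q_t\in X_t$. If step $t$ is at $m$, put $q_t=[m]$. If it is lingering, let $q_t$ be the class of $-\varpi_t^{y/2}$, for an integer $y$ specified in Section~\ref{sec:induct}. In both cases put $p_t=\varpi_tq_t$, so that $p_t-q_t$ has exact order $k$. Let $X$ be the chain obtained by gluing $q_t$ to $p_{t+1}$. It carries the limit line bundle of degree $d$ with aspects
\[
L_t=\cO_{X_t}\big((t-1)p_t+(d-t)q_t+[0]\big).
\]

We use the regeneration and irreducibility theorems of Larson, Larson, and Vogt.

\begin{theorem}[\cite{LLV}]\label{thm:LLV}
\begin{enumerate}
\item The chain $X$ has a one-parameter smoothing with the following properties. Its geometric generic fiber $C$ has a function $f$ with divisor $k(P-P')$, where $P$ and $P'$ specialize to $p_1$ and $q_g$. The locus $W^e(C)$ has dimension $g-u(e)$. Finally, a limit line bundle of degree $d$ on $X$ is the limit of a point of $W^e(C)$ provided that, for all $j$, its twist by $f^*\cO(j)$ has at least $\sum_i\max\{0,e_i+j+1\}$ sections in every multidegree.
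\item The universal locus of line bundles of type $e$ has exactly one component that dominates the Hurwitz space.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:sections}
The limit line bundle $(L_t)$ is the limit of some $L\in W^e(C)$. There are sections $\sigma_0,\dots,\sigma_{n-1}$ of $L$ such that the $\sigma_if^c$, for $0\le c\le e_i$, form a basis of $H^0(L)$, and the aspect of $\sigma_i$ on $X_t$ vanishes to orders exactly
\begin{equation}\label{eq:orders}
t-1-x_i(t-1)\ \text{ at }p_t,\qquad d-t+x_i(t)\ \text{ at }q_t .
\end{equation}
If $x_i$ does not move at step $t$, the remaining zero of this aspect is $[x_i]$.
\end{proposition}

\begin{proof}
For any $0\le i<k$, twist $L_t$ down by the orders \eqref{eq:orders}. If $x_i$ moves up, the result is trivial. If $x_i$ stays fixed, it is $\cO([x_i])$, with $[x_i]\ne p_t,q_t$. If $x_i$ moves down, it has degree two. So in every case $L_t$ has a section with exactly these orders.

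Multiply these sections by the $c$th power of a function with divisor $k(p_t-q_t)$, for $0\le c\le e_i+j$. By \eqref{eq:end}, the products are regular sections of $L_t(jkq_t)$. Their orders are distinct at each marked point and complementary across each node. They therefore form a limit linear series \cite{EH}, which gives the required number of sections in every multidegree. Theorem~\ref{thm:LLV} now provides $L$.

For $i<n$, equation \eqref{eq:count} gives a nonzero section $\sigma_i$ of $L$ vanishing to order at least $i$ at $P$ and at least $e_ik+\pi_i$ at $P'$. These are the orders \eqref{eq:orders} at $p_1$ and $q_g$. Particles never move down. Hence a nonzero section of $L_t$ having at least the order \eqref{eq:orders} at one marked point has at most that order at the other. The orders of two aspects at a node sum to at least $d$. Induction from both ends of the chain now shows that all the orders are as stated.

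The sections $\sigma_if^c$ have distinct orders at $P$, and there are $h^0(L)$ of them.
\end{proof}

\section{Permissible functions}\label{sec:perm}

The products
\[
F=\sigma_i\sigma_jf^c,\qquad 0\le i\le j<n,\quad 0\le c\le e_i+e_j,
\]
form a basis of $H^0(\Sym^2E)$. We call them \emph{functions}, and we call a nonzero element of $\ker\mu_2$ a \emph{relation}.

The \emph{position} of the section $\sigma_if^c$ is $x_i-ck$. The \emph{level} of $F$ is $\lev F=x_i+x_j-ck$, written $\lev_tF$ when we need to indicate the time. Levels never decrease. The highest level at time $0$ is $0$, and the lowest level at time $g$ is $2(g-d)$.

Write $\lo$ and $\hi$ for the lowest and highest positions of sections at a given time. We always have $x_0>\dots>x_{n-1}>x_0-k$, and $E$ is balanced. It follows that \emph{the positions of the sections are exactly the particles in $[\lo,\hi]$}. These include the representatives of the particles used to describe the moves.

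\subsection{Slots}
Fix a level $y$. The \emph{slot} of an integer $x$ is the unordered pair $\{x,y-x\}$ modulo $k$. Its \emph{distance} $\delta(x)\in[0,k/2]$ is the distance from $x$ to $y/2+k\ZZ$. We order the slots by distance; the distances of successive slots differ by one.

A slot is \emph{occupied} if both of its members are particles. Every function of level $y$ lies in an occupied slot, and a slot contains at most one function. By the description of positions above, an occupied slot contains a function if and only if its distance is at most $\min\{\hi-y/2,\ y/2-\lo\}$. In particular:
\begin{equation}\label{eq:initial}
\text{the functions of level $y$ fill an initial segment of the occupied slots.}
\end{equation}

For a step at $m$, call the slots of $m$ and $m+1$ the \emph{old slot} and the \emph{new slot}. They are equal or adjacent, and the new slot is unoccupied before the step. The only function that can leave level $y$ is the one in the old slot.

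A function \emph{crosses} $y$ at step $t$ if $\lev_{t-1}F<y\le\lev_tF$. Such a function involves the moving particle. It is either a product with a different particle at $y-m-1$, or a square, in which case $y-m-1$ is congruent to $m$ or $m+1$. Thus at most one function crosses $y$. If the old and new slots differ, it arrives at level $y$ in the new slot. If they agree, it jumps from $y-1$ to $y+1$.

\subsection{Slopes of relations}
Let $\rho=\sum\lambda_FF$ be a relation. Its \emph{support on $X_t$} is the set of $F$ for which $\lambda_FF$ has minimal valuation along $X_t$. The reductions of these terms sum to zero.

For $t\ge1$, define the \emph{slope} $s_t(\rho)$ to be the minimum of $\lev_t$ on this support. For $F$ in the support attaining the minimum, let $c^t_F\in\KK$ be the leading coefficient at $q_t$ of the reduction of $\lambda_FF$. Put $c^t_F=0$ for all other $F$. Define $s_0$ and $c^0$ in the same way at $p_1$, using the maximum of $\lev_0$ on the support on $X_1$. The vector $c^t$ is nonzero and is defined up to scale. By \eqref{eq:orders} it records the terms of lowest vanishing order, so
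\begin{equation}\label{eq:sum}
\sum_Fc^t_F=0 .
\end{equation}

\begin{lemma}\label{lem:slope}
We have $s_t(\rho)\le s_{t-1}(\rho)$. Suppose both equal $y$. Then each function in the support on $X_t$ either has level $y$ at time $t-1$, or crosses $y$. The leading coefficients at $p_t$ of the terms of the first kind are proportional to $c^{t-1}$.
\end{lemma}

\begin{proof}
Near the node $p_t$, for $t>1$, the family has an equation $\xi\eta=\tau$, where $\xi$ restricts to a coordinate on $X_{t-1}$ and $\tau$ comes from the base. The orders \eqref{eq:orders} are complementary, so no zero of a function specializes to this node. Hence $F/G$ is a constant times a unit times $\xi^{\lev_{t-1}F-\lev_{t-1}G}$.

Put $y=s_{t-1}(\rho)$. Comparing valuations on the two branches shows that every function in the support on $X_t$ has $\lev_{t-1}\le y$. It also shows that, if equality occurs, then the terms of level $y$ are the same on both sides and have proportional leading coefficients. For $t=1$ these statements hold by definition.

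At most one function satisfies $\lev_{t-1}F\le y<\lev_tF$. The support has at least two elements, so $s_t(\rho)\le y$. The remaining assertions follow.
\end{proof}

The functions allowed by Lemma~\ref{lem:slope} are the \emph{permissible} ones. Their aspects all belong to the two-dimensional space of sections of
\begin{equation}\label{eq:pencil}
L_t^2\big(-(2t-2-y)p_t-(2d-2t+y)q_t\big)\cong\cO([0]+[y]).
\end{equation}
A function in the slot $\{x,y-x\}$ has divisor $[x]+[y-x]$. This includes a function that leaves level $y$, which vanishes at $q_t$, and one that arrives at level $y$, which vanishes at $p_t$.

\section{The inductive step}\label{sec:induct}

We move along the chain from left to right, keeping an upper bound for the slopes of all relations. We may also \emph{discard} functions. From then on, we consider only relations in which the discarded functions have coefficient zero. If no relation survives, then $\dim\ker\mu_2$ is at most the number of discarded functions.

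\begin{definition}
A \emph{state} at time $t$ is a pair $(y,Q)$, where $Q$ is a set of functions of level $y$ that is consecutive, in the order by distance, among all functions of that level. It is \emph{valid} if every relation has $s_t\le y$, and every relation with $s_t=y$ satisfies
\[
|c^t_F|\le|\varpi_t|\cdot\max_G|c^t_G|\qquad\text{for all }F\notin Q .
\]
Here we put $\varpi_0=0$.
\end{definition}

The state $(0,\{\sigma_0^2\})$ at time $0$ is valid. If $(y,Q)$ is valid and $|Q|=1$, then \eqref{eq:sum} and the ultrametric inequality show that no relation has slope $y$. We may then \emph{descend} to the valid state consisting of $y-1$ and all functions of that level. If $|Q|>1$, we may \emph{force a descent} by first discarding all but one member of $Q$.

\begin{definition}
A lingering step is always \emph{admissible} for $(y,Q)$, and we use this value of $y$ to define $q_t$. A step at $m$ is admissible if the old and new slots agree, or the old slot is occupied, or $Q$ lies entirely on one side of the new slot.
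\end{definition}

Consider an admissible step at $m$. We claim that either the old slot contains a member of $Q$, or $Q$ lies strictly on one side of both slots. Indeed, suppose $Q$ has members on both sides of the new slot. The two slots can agree only at an end of the order, so here they differ, and the old slot is occupied. By \eqref{eq:initial} it contains a function, which belongs to $Q$ because $Q$ is consecutive.

For $|Q|\ge2$, define $Q'$ by the first of the following rules that applies.
\begin{enumerate}
\item[(a)] If the old slot contains a member of $Q$, remove it, and add the function that crosses $y$ if there is one.
\item[(b)] If a function crosses $y$, let $Q'=Q$.
\item[(c)] Remove the member of $Q$ nearest to the old slot. For a lingering step, remove the member of smallest distance.
\end{enumerate}
In each case $Q'$ is again consecutive. Its size is $|Q|$ if a function crosses $y$, and $|Q|-1$ otherwise. Removing a function from $Q$ does not discard it.

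\begin{proposition}\label{prop:step}
Suppose $(y,Q)$ is valid at time $t-1$, $|Q|\ge2$, and step $t$ is admissible. Then $(y,Q')$ is valid at time $t$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:slope}, it suffices to consider a relation with $s_{t-1}=s_t=y$. If $F$ has level $y$ at both times, then $c^t_F=r_Fc^{t-1}_F$, after a common rescaling. The nonzero constants $r_F$ belong to a finite set that depends only on $k$ and $\varpi_t$.

Normalize so that $\max|c_F^{t-1}|=1$. By \eqref{eq:sum} this maximum is attained at least twice, and hence by a function that stays at level $y$. So $\max|c^t_F|$ is bounded below independently of $\varpi_{t-1}$. Every term of level $y$ at time $t-1$ that lies outside $Q$ has coefficient $O(|\varpi_{t-1}|)$. We call these terms negligible. Since $|\varpi_{t-1}|\ll|\varpi_t|$, they satisfy the required bound. This settles case (a), and also case (b) when the crossing function jumps over $y$.

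In the remaining cases we must bound one more coefficient $c^t_{F_0}$. Here $F_0$ is the arriving function in case (b), and the removed function in case (c). Let $z$ be a coordinate on the target of the pencil \eqref{eq:pencil}, and let $z_F$ be its value at the zeros of $F$. Evaluate the reduced relation at $z=0$, normalizing each section by its value at $q_t$. This gives
\begin{equation}\label{eq:key}
\sum_{F\in Q\cup\{F_0\}}\kappa_F\,c^t_F=O(|\varpi_{t-1}|),\qquad
\kappa_F=\Big(\frac1{z_F}-\frac1{z(q_t)}\Big)^{-1}.
\end{equation}
The right side collects the negligible terms, including any function that leaves level $y$. It is enough to choose $z$ so that $\kappa_{F_0}$ is finite and nonzero, and $|\kappa_F|\le|\varpi_t|\,|\kappa_{F_0}|$ for every other $F$ in the sum.

The pencil is the quotient by the involution $\xi\mapsto\varpi_t^y/\xi$. Let $w$ be a function with divisor $2[y/2]-2[(y+k)/2]$. Its valuation is linear on each of the two arcs of the skeleton of $X_t$ between these points. Thus $|w([x])|$ is a constant times $|\varpi_t|^{-\delta(x)}$ for $0<\delta(x)<k/2$, and $w$ takes the values $0$ and $\infty$ at the two ends.

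For a step at $m$, the points $q_t$ and $p_t$ lie in the old and new slots, and $Q$ lies strictly on one side of both. So for $z=w$ or $z=1/w$ we have
\[
|z_F|\le|\varpi_t|\cdot\min\{|z(p_t)|,|z(q_t)|\}\qquad\text{for all }F\in Q .
\]
Then $|\kappa_F|=|z_F|$ on $Q$. As we move away from the old slot, each of these numbers is at most $|\varpi_t|$ times the previous one. This proves case (c). In case (b) we have $z_{F_0}=z(p_t)$ and $|z(p_t)|\ne|z(q_t)|$. Hence $|\kappa_{F_0}|=\min\{|z(p_t)|,|z(q_t)|\}$, as required.

For a lingering step, $q_t$ is a fixed point of the involution, and we take $z$ with divisor $2[(y+k)/2]-2q_t$. Now $\kappa_F=z_F$. The points $q_t$ and $[y/2]$ lie in different residue discs over the same point of the skeleton. Hence $|z([x])|$ is a constant times $|\varpi_t|^{\delta(x)}$ for $0\le\delta(x)<k/2$, and is zero for $\delta(x)=k/2$. So the member of $Q$ of smallest distance dominates.
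\end{proof}

A \emph{run} starts from $(0,\{\sigma_0^2\})$ and takes admissible steps. At the start and after each step, it descends as long as $|Q|=1$. A run is purely combinatorial, so we may choose the word as it proceeds, and construct $X$ and $L$ afterwards.

\begin{lemma}\label{lem:count}
Suppose a run takes all $g$ steps, and then descends, forcing descents when necessary, to level $2(g-d)$. Suppose it never enters an empty level. Then it discards exactly $\Delta$ functions, and $\dim\ker\mu_2\le\Delta$.
\end{lemma}

\begin{proof}
Let $D$ be the number of functions discarded so far. The quantity
\[
|Q|+\#\{F:\lev F<y\}+D-y
\]
starts at $N$. It is unchanged by descents, forced or not, and drops by one at each step. At the end it equals $1+D-2(g-d)$, so $D=\Delta$. The lowest level has a single function, so no relation survives.
\end{proof}

The same bookkeeping gives a way to keep a run from descending too far.

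\begin{lemma}\label{lem:floor}
For $y^*\le y$, put
\[
\Phi=|Q|+\#\{F:y^*\le\lev F<y\}-(y-y^*+1).
\]
Continue the run without forced descents. If there are fewer than $\Phi$ steps at which no function crosses $y^*$, then the run does not descend below $y^*$.
\end{lemma}

\begin{proof}
Descents from levels above $y^*$ preserve $\Phi$. A step preserves $\Phi$ if a function crosses $y^*$, and lowers it by one otherwise. A descent from $y^*$ would require $\Phi=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We must order the moves so that all steps are admissible and no empty level is entered. Put $v=y-2b$. During a move, $b$ denotes its value at the beginning of that move.

\begin{lemma}\label{lem:adm}
A step of a move \textup{(H)} or \textup{(S)} is admissible if both of the following hold:
\begin{enumerate}
\item $v<k$, or no move \textup{(P)} has been made;
\item $v>n-l$, or all moves \textup{(P)} have been made.
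\end{enumerate}
A step of a move \textup{(P)} is admissible if $n-l-4<v<k$.
\end{lemma}

\begin{proof}
Let $I$ be $[b,b+n]$, $[b,b+n-1]$, or $[b,b+n-2]$, for a move (H), (S), or (P), respectively. It represents every particle except the one that moves in (P). Consider a function of level $y$ whose two particles have representatives $x,x'\in I$, and write $x+x'=y+jk$.

If $v<k$, then $j\ge0$. The same holds for (H) and (S) before the first move (P), since then $\hi\le\max I$. If $v+k>2(|I|-1)$, as the stated lower bounds on $v$ ensure, then $j\le0$. The same holds after the last move (P), since then $\lo\ge b$.

So under our hypotheses $x+x'=y$. Every slot of distance at most $\delta(x)$ is then represented by integers between $x$ and $x'$. Hence the slot of any residue not represented in $I$ has larger distance than all of these functions.

For (S), this applies to the new slot. For (P) it also applies to the new slot, and no function of level $y$ involves the moving particle unless the old slot is occupied. For (H), suppose the old slot is unoccupied and differs from the new slot. Then it contains a hole not represented in $I$, so all functions of level $y$ have smaller distance than the old slot. They therefore have smaller distance than the adjacent, unoccupied new slot as well.
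\end{proof}

We will use two elementary facts about sums.
\begin{itemize}
\item For $0\le v\le n-1$, the number of unordered pairs in $[0,n-1]$ with sum $v$ is $\lfloor v/2\rfloor+1$. The count is symmetric about $v=n-1$.
\item Remove from an interval $[A,B]$ some interior points, at mutual distance at least three. Then every integer in $[2A+2,2B-2]$ is a sum of two of the remaining points. Indeed, one of its two most nearly equal decompositions survives.
\end{itemize}
Note also that the levels $2\lo$ and $2\lo+1$ each contain at most one function. So if a run reaches $y\le2\lo+1$, no relation survives.

\begin{proposition}\label{prop:main}
For a suitable word, $\dim\ker\mu_2\le\max\{\Delta,0\}$.
\end{proposition}

\begin{proof}
In each of three cases, we show that either the run excludes all relations without discarding anything, or Lemma~\ref{lem:count} applies. If the run stops early, we complete the word arbitrarily.

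\medskip\noindent
\emph{Case 1: $l\le1$ and $n\ge l+2$.} Take any word. If $l=0$, all steps are lingering. If $l=1$, the only hole in a step at $m$ is $m+1$, so the old slot is occupied or equals the new slot. Thus all steps are admissible.

The run begins by descending to $y\le2\hi-2$, and $\hi$ never decreases. All levels in $[2\lo+2,2\hi-2]$ are nonempty. So either the run reaches $y\le2\lo+1$, or it takes all $g$ steps and Lemma~\ref{lem:count} applies.

\medskip\noindent
\emph{Case 2: $2\le l\le n-2$.} The initial descents end at $v=2n-4\ge n$. While moves (P) remain, we proceed as follows.
\begin{itemize}
\item If $v\ge n$, make the next move of $Z$. If $Z$ is exhausted, force a descent instead.
\item If $v\le n-1$, make a move (P).
\end{itemize}
We claim that between these moves $n-2\le v\le 2n-2$, and that $v\le n+1$ once a move (P) has been made. The upper bounds hold because only (P) can increase $v$, and it does so by at most two. It remains to check the lower bound.

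A move (S) or (L), or a forced descent, starts from $v\ge n$. It ends with $v\ge n-1$, since level $2b+n-1$ has at least two functions.

For a move (H), apply Lemma~\ref{lem:floor} with $y^*=2b+n$. We have $\Phi\ge1$, because $|Q|\ge2$ and the intermediate levels are nonempty. At the step at $m$, the integer $y^*-m-1$ lies in $[b,b+n-1]$. If it is neither $m$ nor $m+1$, then it is the position of a section, whose product with the section at $m$ crosses $y^*$. Otherwise the square of the section at $m$ crosses $y^*$. Thus $v\ge n$ throughout the move, and $v\ge n-2$ after $b$ is updated.

For a move (P), take $y^*=2b+n-4$. The levels $y^*$ and $y^*+1$ together contain at least $n-2$ functions, so
\[
\Phi\ge2+(n-2)-3=n-3 .
\]
In the last two steps, a section moves from $b-3$ to $b-2$ and then to $b-1$. Its products with the sections at $b+n-2$ and $b+n-3$ cross $y^*$ at these two steps. So at most $l-2\le n-4$ steps have no crossing. Thus $v\ge n-4$ throughout the move, and $v\ge n-2$ after $b$ is updated. This proves the claim.

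Since $n+1<k$, these bounds and Lemma~\ref{lem:adm} show that all steps so far are admissible. The levels entered are nonempty, by the facts about sums applied to the particles in the interval $I$ of that lemma's proof.

After the last move (P), make the remaining moves of $Z$. If there are any, then nothing has been discarded. Their steps are admissible by Lemma~\ref{lem:adm}, and the levels entered are nonempty as long as $y\ge2\lo+2$. We conclude as in Case 1.

\medskip\noindent
\emph{Case 3: $n\le l+1$.} Take any word. Since $k\ge2n-1$, between moves the functions of a level in $[2b,2b+2n-2]$ are exactly the products of two sections in $[b,b+n-1]$.

Suppose that, at some time between moves, all relations have slope at most $2b+1$. We show that there are no relations. As in the proof of \cite[Theorem~1.2]{JP17}, the point is that the extreme functions have distinct slopes. The levels $2b$ and $2b+1$ each contain at most one function, so all slopes are less than $2b$. Slopes never increase, and each move lowers $b$ by at most one. So the hypothesis holds again after the next move. At time $g$ all slopes are less than $2(g-d)$, which is impossible.

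This settles $n\le2$, where the hypothesis holds at time $0$. For $n\ge3$, stop the run as soon as $y\le2b'+1$, where $b'$ is the value of $b$ at the end of the current move. In that event there are no relations, by the previous paragraph.

Until then, each move starts with $v\le2n-4<k$. Indeed, a move raises $v$ by at most two, and the levels $2b+2n-2$ and $2b+2n-3$ each have a single function. Moreover, $v\ge4$ during (H), $v\ge2$ during (S) and (L), and $v\ge0$ during (P). Since $n-l\le1$, all steps are admissible by Lemma~\ref{lem:adm}. The levels in these ranges are nonempty. So if the run is never stopped, Lemma~\ref{lem:count} applies.
\end{proof}

\begin{example}
Let $k=g=4$ and $e=(1,0,0,-2)$, so that $L$ is the canonical bundle. Take the word (P)(H). The run descends to $y=-2$ and stays there. The successive sets $Q$ are
\[
\{\sigma_1^2,\sigma_0\sigma_2\},\quad
\{\sigma_1^2,\sigma_0^2f\},\quad
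\{\sigma_1\sigma_2,\sigma_0^2f\},\quad
\{\sigma_2^2,\sigma_0^2f\},\quad
\{\sigma_2^2,\sigma_0\sigma_1f\}.
\]
One function is discarded at the end. It accounts for the quadric containing the canonical curve.
\end{example}

\begin{lemma}\label{lem:degree}
If $\Delta\ge0$, and $n\ge3$ or $l=0$, then $h^1(L)\le h^0(L)-2$. Equivalently, $d\ge g+1$.
\end{lemma}

\begin{proof}
If $l=0$, then $s=0$ and $h^0(L)\ge2$. Otherwise, $g\ge la+ns$ gives
\[
(n-2)s\le\binom{n-1}2+(n-1-l)a .
\]
Hence $s\le a+(n-1)/2\le a+n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=1$, then $\mu_2$ is clearly injective, so assume $n\ge2$. Take $(C,f,L)$ as in Proposition~\ref{prop:main}. If $\Delta\le0$, then $\mu_2$ is injective.

Suppose $\Delta>0$. For $n=2$ we have $\Delta\le(1-l)a$, which forces $l=0$. So Lemma~\ref{lem:degree} applies for every $n\geq2$, and $h^0(L^2)=2d-g+1$ for every line bundle of degree $d$. Thus $\mu_2$ is surjective, with kernel of dimension $\Delta$.

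In both cases, the conclusion is an open condition on the universal locus of line bundles of type $e$ over the space of smooth covers. This locus is the preimage of a locally closed substack of codimension $u(e)$ in the smooth stack of bundles on $\PP^1$. Each of its components therefore has codimension at most $u(e)$ in the universal Picard variety. Its fiber over our cover has dimension $g-u(e)$, so a component through $(C,f,L)$ dominates the Hurwitz space. By Theorem~\ref{thm:LLV} there is only one such component. The statement is independent of the algebraically closed field of characteristic zero, and the theorem follows.
\end{proof}

\section{Projective normality}\label{sec:normal}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
The inequality says that $\Delta\ge0$. If it fails, the image of $\Sym^2H^0(L)$ has dimension at most $N<2d-g+1\le h^0(L^2)$.

If it holds, then $\Sym^2H^0(L)\to H^0(L^2)$ is surjective, by Theorem~\ref{thm:main} and Lemma~\ref{lem:degree}. Since $2d\ge2g+2$, the bundle $L^2$ is very ample, and so $L$ is very ample too.

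Green's $H^0$ lemma \cite[Theorem~4.e.1]{Green} says that, for $L$ base point free, the map $H^0(L)\otimes H^0(M)\to H^0(L\otimes M)$ is surjective whenever $h^1(M\otimes L^{-1})\le h^0(L)-2$. By Lemma~\ref{lem:degree}, this applies to $M=L^m$ for all $m\ge2$. Hence $\Sym^mH^0(L)\to H^0(L^m)$ is surjective for all $m$.
\end{proof}

\end{document}
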